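\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmnn}{Theorem}
\newcommand{\M}{\mathcal M}
\newcommand{\ord}{\mathcal O}
\newcommand{\pp}{\mathbb P}
\newcommand{\cc}{\mathbb C}
\newcommand{\hh}{\mathbb H}
\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\dd}{\mathbb D}
\newcommand{\qab}{\qq^{\mathrm{ab}}}
\newcommand{\Wb}{\overline W}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\jac}{\operatorname{Jac}}

\begin{document}
\title{Cuspidal divisors and modular units\\ on Teichm\"uller curves in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cusps of a modular curve generate a finite subgroup of its Jacobian. We show that Teichm\"uller curves in genus two lie at the opposite extreme. For almost every fundamental discriminant $D$, the rank of the group generated by the cusps of the Weierstrass curve $W_D$ is asymptotic to the number of cusps. The proof combines Kummer theory with the $p$-adic geometry of $W_D$ at two conjugate places. We also show that the cusps are never entirely independent, by constructing two modular units on every Weierstrass curve of large nonsquare discriminant.
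\end{abstract}

\tableofcontents

\section{Introduction}

Let $D>0$ be a nonsquare discriminant and let $\ord_D$ be the quadratic order of discriminant $D$. The \emph{Weierstrass curve} $W_D$ classifies Riemann surfaces of genus two together with an eigenform for real multiplication by $\ord_D$ that has a double zero. It has two components if $D\equiv1\bmod 8$ and one otherwise. Each component is a Teichm\"uller curve in $\M_2$, uniformized by a nonarithmetic lattice \cite{Mc1,Mc2}. The topology of these curves is completely known \cite{Ba,Mc2,Mu}. The theory of their modular forms is developed in \cite{BM,MZ}; see \cite{BL,Ra} for recent work.

One of the basic facts about modular curves is the theorem of Manin and Drinfeld \cite{Ma,Dr}: every divisor of degree zero supported at the cusps is torsion. Kumar and Mukamel \cite{KM} computed equations for $W_D$ with $D<100$ fundamental, and used them to test what remains of this theorem. They found that the nine cusps of $W_{44}$ generate a group of rank two. They also found principal divisors supported at the cusps for $D=44,53,57,60,65$ and $73$. In this paper we determine the asymptotic size of the cuspidal group, and we produce principal divisors of this kind for all large $D$.

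\paragraph{Cusps and units.}
Let $W$ be a component of $W_D$, let $\Wb$ be its smooth projective model, and let $\kappa(W)$ be the number of its cusps. The \emph{cuspidal group} $\mathcal C(W)\subset\jac(\Wb)$ is generated by the differences of cusps. A \emph{modular unit} is a rational function on $\Wb$ with all zeros and poles at cusps. We write $\mathcal U(W)$ for the group of modular units modulo constants, so that
\begin{equation}\label{eqn:ranks}
\rank\mathcal C(W)+\rank\mathcal U(W)=\kappa(W)-1.
\end{equation}
For a modular curve the first term vanishes. Our main theorem says that here the first term accounts for nearly all of the sum.

\begin{thm}\label{thm:main}
Fix $\epsilon>0$. For all fundamental discriminants $D$ outside a set of density zero, every component $W$ of $W_D$ satisfies
\[
\rank\mathcal C(W)\ge\bigl(1-(\log D)^{-1+\epsilon}\bigr)\,\kappa(W)
\quad\text{and}\quad
\kappa(W)\ge\sqrt D\,(\log D)^{2-\epsilon}.
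\]
\end{thm}

In short:
\begin{center}
\emph{Almost all cusps of a Weierstrass curve are independent in its Jacobian.}
\end{center}
There are general criteria for a cuspidal divisor to be torsion, in terms of the Fourier coefficients of Eisenstein series \cite{Sch,MR}. Our proof does not use them.

\paragraph{Packets and levels.}
Theorem \ref{thm:main} comes from a bound that holds for every large fundamental discriminant. By \cite{Mc2}, the cusps of $W_D$ correspond to the \emph{prototypes} $(a,b,c,e)\in\zz^4$, which are defined by the conditions
\[
D=e^2+4bc,\quad b,c>0,\quad c+e<b,\quad 0\le a<\gcd(b,c),\quad\gcd(a,b,c,e)=1.
\]
For fundamental $D$ we always have $\gcd(b,c,e)=1$. There are then exactly $\gcd(b,c)$ cusps with a given triple $(b,c,e)$, and we call them a \emph{packet}.

A \emph{level} is a packet together with a divisor $d$ of $\gcd(b,c)$. Thus the number of cusps of $W_D$ is the sum of $\varphi(d)$ over all levels. We call a level \emph{regular} if:
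\begin{itemize}
\item[(R1)] $|b-c+e|/|b-c-e|$ is not the $k$th power of a rational number for any $k\ge2$;
\item[(R2)] $d\ge400(\log D)^2$ and $\gcd(b,c)/d\le D^{1/5}$; and
\item[(R3)] at least two odd primes divide $d$ and do not divide $bc/d^2$.
\end{itemize}
Let $I(D)$ be the sum of $\varphi(d)$ over the levels that are not regular.

\begin{thm}\label{thm:bound}
For every sufficiently large fundamental discriminant $D$, each component $W$ of $W_D$ satisfies $\rank\mathcal U(W)\le I(D)$.
\end{thm}

\paragraph{Two universal relations.}
Nevertheless, a small part of the Manin--Drinfeld theorem survives. Define divisors on $\Wb$ by the following sums over its cusps:
\[
Z_+=\sum\frac{(b+c)(D-5e^2)}{\gcd(b,c)}\,[a,b,c,e]
\quad\text{and}\quad
Z_-=\sum\frac{(b-c)\,e}{\gcd(b,c)}\,[a,b,c,e].
\]

\begin{thm}\label{thm:units}
For every nonsquare discriminant $D$ and every component $W$ of $W_D$, the divisors $Z_+$ and $Z_-$ have degree zero and are torsion in $\jac(\Wb)$. For $D>45$ they are linearly independent, and so $\rank\mathcal U(W)\ge2$.
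\end{thm}

This applies to $W_{56}$ and $W_{61}$, for which no unit appears in \cite{KM}. For $D=44$ the theorem can be compared with the coordinates of the cusps in $\mathcal C(W_{44})\cong\zz^2$ computed there. Table \ref{tab:44} shows that both relations hold.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\toprule
Prototype & Coordinates from \cite{KM} & $Z_+/24$ & $Z_-/6$\\
\midrule
$(0,11,1,0)$ & $(0,0)$ & $22$ & $0$\\
$(0,7,1,4)$ & $(1,0)$ & $-12$ & $4$\\
$(0,7,1,-4)$ & $(5,-6)$ & $-12$ & $-4$\\
$(0,5,2,2)$ & $(4,-5)$ & $7$ & $1$\\
$(0,5,2,-2)$ & $(0,1)$ & $7$ & $-1$\\
$(0,2,1,-6)$ & $(6,-9)$ & $-17$ & $-1$\\
$(0,1,2,-6)$ & $(-6,9)$ & $-17$ & $1$\\
$(0,10,1,2)$ & $(6,-8)$ & $11$ & $3$\\
$(0,10,1,-2)$ & $(-2,4)$ & $11$ & $-3$\\
\bottomrule
\end{tabular}
\caption{\label{tab:44}Each of the last two columns is a relation among the cusps of $W_{44}$.}
\end{table}

We do not determine $\rank\mathcal U(W)$ exactly. In particular, our method says nothing about divisors that are constant on packets. Nor do we remove the exceptional set from Theorem \ref{thm:main}.

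\paragraph{Methods.}
The cusps in a packet are labelled by the roots of an element of $\qq(\sqrt D)$. Kummer theory shows that distinct regular levels give distinct irreducible Galois modules of divisors. It is therefore enough to find one divisor of infinite order in each module.

We choose a divisor with few zeros and poles, and suppose that it is torsion. A prime $p$ as in (R3) splits in $\qq(\sqrt D)$. One place above $p$ shows that the prime-to-$p$ part of the order divides $b/\gcd(b,c)$, and the other shows that it divides $c/\gcd(b,c)$. These numbers are coprime, so the order is a power of $p$. Since (R3) supplies two primes, the divisor is principal. This is impossible, because $\Wb$ has no function of small degree.

The units in Theorem \ref{thm:units} have a different source. Their absolute values are given by the energies of the area forms of the two eigenforms (Proposition \ref{prop:limit}).

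\paragraph{Outline.}
The rest of the paper is arranged as follows.
\begin{enumerate}
\item In Section \ref{sec:cusps} we describe $W_D$ near a packet by a theta series, and read off the Galois action on the cusps.
\item In Section \ref{sec:padic} we study the same series $p$-adically and restrict the order of a torsion divisor supported on a packet.
\item In Section \ref{sec:gonality} we bound the degrees of functions on $\Wb$ from below.
\item In Section \ref{sec:indep} we prove Theorems \ref{thm:main} and \ref{thm:bound}.
\item In Section \ref{sec:units} we prove Theorem \ref{thm:units}.
\end{enumerate}

\section{Cusps and theta series}\label{sec:cusps}

This section is a reformulation of material in \cite{Ba,BM,Mc2,MZ}. In particular, the description of $W_D$ by the derivative of a theta function is due to M\"oller and Zagier.

Let $K=\qq(\sqrt D)\subset\mathbb R$, with conjugation $x\mapsto x'$. For a prototype $(a,b,c,e)$ we set
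\[
n=\gcd(b,c),\quad b_0=b/n,\quad c_0=c/n,\quad\lambda=\frac{e+\sqrt D}2,
\]
\[
r=-\frac b\lambda=\frac{\lambda'}c\quad\text{and}\quad\gamma_0=\frac{1-r}{1+r}=\frac{\lambda+b}{\lambda-b}.
\]
Then $0<\lambda<b$. The number $\lambda/b$ is a root of $bx^2-ex-c$, and
\begin{equation}\label{eqn:norm}
\gamma_0\gamma_0'=\frac{b-c+e}{b-c-e}.
\end{equation}

\paragraph{Flat geometry.}
We recall the following from \cite{Mc2}. For $\tau\in\hh$, form the connected sum of the tori
\[
\cc/(\zz\lambda+\zz\lambda\tau)\quad\text{and}\quad\cc/(\zz b+\zz(a+c\tau))
\]
along the segment $[0,\lambda]$. The resulting form $(X,\omega)$ lies on $W_D$, and tends to the cusp $(a,b,c,e)$ as $\operatorname{Im}\tau\to\infty$. It has two horizontal cylinders, of circumferences $\lambda$ and $b$. The monodromy around the cusp twists them $b_0$ and $c_0$ times respectively. The stable limit is an irreducible rational curve with two nodes.

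When $D\equiv1\bmod8$, two cusps lie on the same component if and only if they give the same value of
\begin{equation}\label{eqn:spin}
\frac{e-1}2+(c+1)(a+b+ab)\bmod2.
\end{equation}
The two components are Galois conjugate \cite{BM}.

The map $W_D\to\M_2$ is birational onto its image, since the tangent line to a Teichm\"uller curve determines its quadratic differential up to scale. The image is defined over $\qq$, and $\Wb_D$ is its smooth projective model.

\paragraph{Period matrices.}
The bases of the two tori give a symplectic basis of $H_1(X,\zz)$. The corresponding period matrix $\Pi$ satisfies
\[
\lambda\tau=\lambda\Pi_{11}+b\Pi_{12}\quad\text{and}\quad a+c\tau=\lambda\Pi_{12}+b\Pi_{22}.
\]
Eliminating $\tau$ gives
\begin{equation}\label{eqn:humbert}
c\Pi_{11}-b\Pi_{22}=e\Pi_{12}-a.
\end{equation}
Put $q_j=\exp(2\pi i\Pi_{jj})$. At the cusp, $q_1$ and $q_2$ vanish to orders $b_0$ and $c_0$, and $\Pi_{12}$ has a finite limit.

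Since $\omega$ has a double zero, the vector $(\lambda,b)$ is proportional to the gradient at the origin of an odd theta function. Both entries of this vector are nonzero. As $q_1,q_2\to0$, this forces the upper half of the characteristic to be $(\frac12,\frac12)$. There are two such odd characteristics, and changing the sign of $\exp(\pi i\Pi_{12})$ interchanges them. So for a suitable sign in $\gamma=\pm\exp(\pi i\Pi_{12})$ we have $\Psi(q_1,q_2,\gamma;r)=0$, where
\begin{equation}\label{eqn:psi}
\Psi=\sum_{j,k\in\zz}(-1)^j\bigl(r(2j+1)+(2k+1)\bigr)\,q_1^{j(j+1)/2}q_2^{k(k+1)/2}\gamma^{2jk+j+k}.
\end{equation}
The constant term of this series in $q_1,q_2$ is $2(r+1)+2(r-1)\gamma^{-1}$, which has a simple zero at $\gamma=\gamma_0$. We also note the symmetry
\begin{equation}\label{eqn:sym}
\Psi(q_1,q_2,\gamma;r)=r\,\Psi(q_2,q_1,-\gamma;1/r).
\end{equation}

The absolute Igusa invariants of $X$ are quotients of Siegel modular forms with integral Fourier coefficients \cite{Ig}. In particular they are quotients of elements of $\zz[\gamma^{\pm2}][[q_1,q_2]]$.

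\paragraph{Labelling a packet.}
From here until Section \ref{sec:units}, we assume that $D$ is fundamental. Choose integers $\alpha,\beta$ with $c_0\alpha-b_0\beta=1$. For each $\xi$ with $\xi^n=\gamma_0^{2e}$, consider the substitution
\begin{equation}\label{eqn:chart}
q_1=t^{b_0}(\xi x^{2e})^\alpha,\qquad q_2=t^{c_0}(\xi x^{2e})^\beta,\qquad\gamma=\gamma_0x^n.
\end{equation}
For each $\zeta\in\mu_n$, the equation $\Psi=0$ then has a unique solution $x\in\zeta+t\overline\qq[[t]]$. Set $N=n/\gcd(n,2)$.

\begin{prop}\label{prop:label}
The cusps of a packet can be labelled bijectively as $[\xi]$, with $\xi^n=\gamma_0^{2e}$, so that the following hold.
\begin{enumerate}
\item The formal solution through $(t,x)=(0,\zeta)$ parametrizes $\Wb_D$ at the cusp $[\zeta^{2e}\xi]$.
\item We have $\sigma[\xi]=[\sigma\xi]$ for every $\sigma\in\operatorname{Gal}(\overline\qq/K)$.
\item The cusps of the packet on a given component, if there are any, form one orbit of $\mu_N$.
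\end{enumerate}
\end{prop}

\begin{proof}
Label a cusp by the value there of $q_1^{c_0}q_2^{-b_0}$. By Equation \ref{eqn:humbert}, this function equals $\exp(2\pi i(e\Pi_{12}-a)/n)$. If we let $a$ vary continuously, the stable limit does not change, so the limit of $\exp(2\pi i\Pi_{12})$ is constant. By continuity the limit of $\Pi_{12}$ is constant too. The $n$ labels are therefore the $n$ distinct roots of $\xi^n=\gamma_0^{2e}$.

Near $[\xi]$ put $t=q_1^{-\beta}q_2^\alpha$, and let $x$ be the branch of $(\gamma/\gamma_0)^{1/n}$ tending to $1$. Then $t$ is a local parameter and Equation \ref{eqn:chart} holds. This proves (1) for $\zeta=1$, and the general case follows on replacing $x$ by $\zeta x$. The series $\Psi$ and the Igusa invariants have coefficients in $K$, so (1) implies (2).

Finally, the invariant in Equation \ref{eqn:spin} is independent of $a$ when $n$ is odd, and changes with the parity of $a$ when $n$ is even. If $n$ is even then $e$ is odd and $D\equiv1\bmod8$. This gives (3).
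\end{proof}

\section{Torsion divisors on a packet}\label{sec:padic}

In this section we prove the following proposition, which is the main step in the proof of Theorem \ref{thm:bound}.

\begin{prop}\label{prop:ppower}
Let $p$ be an odd prime dividing $n$ but not $b_0c_0$. Let $\Delta$ be a divisor on $\Wb$ that is supported on the packet $(b,c,e)$ and has degree zero on every orbit of $\mu_p$. If the class of $\Delta$ is torsion, then its order is a power of $p$.
\end{prop}

\paragraph{Discs in abelian varieties.}
For an abelian variety $J$ over $\cc_p$, let $J^+$ be the kernel of reduction of its semistable model. This is the group of points of a formal group, so its torsion is $p$-primary. We need the following standard fact.

\begin{prop}\label{prop:disc}
If $F$ is an analytic map from a closed disc over $\cc_p$ to $J$, then $F(x)-F(y)\in J^+$ for all points $x,y$ of the disc.
\end{prop}

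\begin{proof}
By \cite{BoL}, $J$ is the quotient by a lattice of an extension $E$ of an abelian variety $B$ with good reduction by a torus. The disc is simply connected, so $F$ lifts to $E$. The projection to $B$ reduces to a map from the affine line to an abelian variety, which is constant. Its image therefore lies in one residue class, and over that class $E$ is a trivial torus bundle. Finally, a unit $u$ on a disc satisfies $|u(x)/u(y)-1|<1$.
\end{proof}

\paragraph{Solving the theta equation.}
For the moment we regard $r$ as a variable.

\begin{prop}\label{prop:solve}
For odd $p$, the equation $\Psi=0$ has a unique solution $\gamma\in\zz_p[[r,q_1,q_2]]$ congruent to $1$ modulo the maximal ideal. It has the form
\[
\gamma=\frac{1-r}{1+r}\,\bigl(1+r\,\phi(q_1,q_2)\bigr),
\]
where $\phi\in\zz_p[[r,q_1,q_2]]$ vanishes at $q_1=q_2=0$. Modulo $r$, the series $\phi$ depends only on $q_2$, and its leading term is $16q_2$.
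\end{prop}

\begin{proof}
At $r=q_1=q_2=0$ we have $\Psi=2(1-\gamma^{-1})$, so Hensel's lemma applies. For $r=0$ and $\gamma=1$, the terms with indices $j$ and $-1-j$ cancel. Hence the solution satisfies $\gamma\equiv1\bmod r$.

Let $S=\sum_j(-1)^j(2j+1)q_1^{j(j+1)/2}$. Using $2(2jk+j+k)=(2j+1)(2k+1)-1$, we find at $r=0$ and $\gamma=1$ that
\[
\frac{\partial\Psi}{\partial r}=S\sum_kq_2^{k(k+1)/2}
\quad\text{and}\quad
\frac{\partial\Psi}{\partial\gamma}=\frac S2\sum_k(2k+1)^2q_2^{k(k+1)/2}.
\]
The factor $S$ cancels from the quotient, and
\[
\gamma\equiv1-2r\,\frac{1+q_2+\cdots}{1+9q_2+\cdots}\bmod r^2.
\]
Dividing by the value $(1-r)/(1+r)$ at $q_1=q_2=0$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ppower}]
We have $\lambda+\lambda'=e$ and $\lambda\lambda'=-bc$, and $p$ does not divide $e$. So we can choose an embedding $\overline\qq\to\cc_p$ for which $\lambda$ is a unit. Then $|r|=|b|=|n|<1$, and $\gamma_0$ and all the labels $\xi$ are units. Let $J=\jac(\Wb)$. We claim that
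\begin{equation}\label{eqn:claim}
c_0\bigl([\zeta\xi]-[\xi]\bigr)\in J^+\quad\text{for every cusp $[\xi]$ on $\Wb$ and every }\zeta\in\mu_p.
\end{equation}

Let $\dd$ be the closed disc $|x-1|\le|p|^{1/(p-1)}$. It contains $\mu_p$, and on it $|x^n-1|\le|n||p|^{1/(p-1)}<|r|$. After the substitution in Equation \ref{eqn:chart}, the solution in Proposition \ref{prop:solve} becomes the curve
\[
T=\{(t,x):|t|<1,\ x\in\dd,\ F(t,x)=0\},\quad\text{where}\quad F=\phi(q_1,q_2)-\frac{x^n-1}r.
\]
The series $F$ has integral coefficients on $\dd$. Its reduction is a unit times $t^{c_0}$ plus higher powers of $t$. By Weierstrass preparation, $T\to\dd$ is finite and flat of degree $c_0$.

We next show that the fiber over $\zeta\in\mu_p$ lies in a single disc in $T$. On this fiber $\phi=0$, which forces $|t|^{c_0}\le|r|$. Consider the bidisc
\[
|t|^{c_0}\le|r|,\qquad x=\zeta(1+ry)\quad\text{with }|y|\le1.
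\]
On it $\phi/r$ is integral, and its reduction is independent of $y$. The function $(x^n-1)/r^2$ has the same reduction as $(n/r)y$. So the reduction of $F/r$ is linear in $y$ with unit coefficient. It follows that $T$ meets the bidisc in the graph $B_\zeta$ of an analytic function $y(t)$, and that $T$ is smooth along $B_\zeta$. The disc $B_\zeta$ contains the whole fiber over $\zeta$, including the point $(0,\zeta)$.

Every irreducible component of $T$ maps onto $\dd$, and so meets $B_1$. Hence $T$ is irreducible and reduced. The Igusa invariants are meromorphic functions on $T$. By Proposition \ref{prop:label} they satisfy the equations of $W$ at the formal germ through $(0,1)$, and hence on all of $T$. They therefore define an analytic map from the normalization of $T$ to $\Wb$. This map sends $(0,\zeta)$ to $[\zeta^{2e}\xi]$.

Pushing forward the fibers of the normalization gives an analytic family of divisors $E_x$ of degree $c_0$ on $\Wb$, parametrized by $x\in\dd$. Applying Proposition \ref{prop:disc} to $\dd$, and then to $B_\zeta$, gives
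\[
E_\zeta-E_1\in J^+\quad\text{and}\quad E_\zeta-c_0[\zeta^{2e}\xi]\in J^+.
\]
Since $2e$ is prime to $p$, Equation \ref{eqn:claim} follows.

The divisor $\Delta$ is a sum of divisors $[\zeta\xi]-[\xi]$. So $c_0\Delta$ is a torsion point of $J^+$, and it has $p$-power order.

Now choose instead an embedding for which $\lambda'$ is a unit. Then $|1/r|=|c|=|n|$. By Equation \ref{eqn:sym}, the same argument applies with $q_1$ and $q_2$ interchanged. It shows that $b_0\Delta$ has $p$-power order. Since $\gcd(b_0,c_0)=1$, so does $\Delta$.
\end{proof}

\section{Functions of small degree}\label{sec:gonality}

We now show that a principal divisor on $\Wb$ has many zeros and poles. The use of hyperbolic geometry for this purpose follows \cite{Ab}. The bound below is far from sharp, but it is enough for our purposes.

\begin{prop}\label{prop:gon}
Every nonconstant map $f:\Wb\to\pp^1$ has degree $\gg D^{1/4}/(\log D)^2$.
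\end{prop}

We use the following form of a construction of Korevaar \cite{Ko}. It is obtained by taking cutoff functions of the annuli in \cite[Theorem 1.1]{GNY}.

\begin{thmnn}[Grigor'yan--Netrusov--Yau]
Let $\nu$ be a finite nonatomic measure on the round sphere and let $m\ge1$. There are Lipschitz functions $\phi_1,\dots,\phi_m$ with values in $[0,1]$ such that the sets $\{\phi_i>0\}$ are disjoint,
\[
\int|\nabla\phi_i|^2\ll1\quad\text{and}\quad\nu\{\phi_i=1\}\gg\nu(S^2)/m.
\]
The implied constants are absolute.
\end{thmnn}

\begin{proof}[Proof of Proposition \ref{prop:gon}]
We may assume that $D$ is large. Write $W=\hh/\Gamma$ and set $R=\frac14\log D$. Call a point of $W$ \emph{thick} if the ball of radius $R$ about it is embedded.

We first show that most points are thick. The trace $s$ of a hyperbolic element of $\Gamma$ lies in $\ord_D$ and satisfies $|s'|<|s|$ \cite{Mc1}. Hence $|s-s'|\ge\sqrt D$ and $|s|\ge\sqrt D/2$, so the translation length exceeds $2R$. Only parabolic and elliptic elements contribute to the thin part, and each cusp or orbifold point contributes area $O(e^R)$.

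Counting prototypes shows that there are $O(D^{1+\epsilon})$ cusps. The number of orbifold points is a sum of class numbers \cite{Mu}, and is $O(D)$. On the other hand, $\chi(W_D)=-9\zeta_K(-1)$ by \cite{Ba}, so the area $A$ of $W$ is $\gg D^{3/2}$. The thick part therefore has area at least $A/2$.

Let $\nu$ be the image under $f$ of the area measure on the thick part, and take $m=\lceil Ae^{-R}\rceil$. One of the functions $\phi=\phi_i\circ f$ is positive only on a set of area at most $e^R$. The set $S$ of thick points where $\phi=1$ has area $\gg e^R$. By conformal invariance of the Dirichlet integral and the Cauchy--Schwarz inequality,
\[
\int_W|\nabla\phi|\ll(e^R\deg f)^{1/2}.
\]

The ball of radius $R$ about a point of $S$ has area greater than $2e^R$. So at least half of the geodesic segments of length $R$ from that point reach the set where $\phi=0$. Along each of these, the integral of $|\nabla\phi|$ is at least one. Since the geodesic flow preserves Liouville measure,
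\[
\tfrac12\operatorname{area}(S)\le R\int_W|\nabla\phi|.
\]
Combining these estimates gives $\deg f\gg e^R/R^2$.
\end{proof}

\section{Independence of cusps}\label{sec:indep}

Let $G=\operatorname{Gal}(\overline\qq/\qab)$. This group preserves each component $W$ and acts on the $\qq$-vector space $V$ spanned by its cusps.

By Proposition \ref{prop:label}, a packet $\pi$ that meets $\Wb$ spans a copy of the regular representation of $\mu_N$. For $d\mid N$, let $V_{\pi,d}$ be the summand on which $\mu_N$ acts by characters of order exactly $d$. It is irreducible over $\qq$, of dimension $\varphi(d)$, and
\[
V=\bigoplus_\pi\bigoplus_{d\mid N}V_{\pi,d}.
\]

\paragraph{Kummer theory.}
We will use the following observation twice.
\begin{equation}\label{eqn:ab}
\text{If $x\in K^*$ has an $m$th root in $\qab$, then $x^2$ is an $m$th power in $K$.}
\end{equation}
Indeed, the positive root $y=|x|^{1/m}$ lies in $\qab$ and so is totally real. Its conjugates over $K$ can only be $\pm y$, and therefore $y^2\in K$.

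\begin{prop}\label{prop:kummer}
The spaces $V_{\pi,d}$ attached to regular levels are irreducible and pairwise nonisomorphic representations of $G$ over $\qq$.
\end{prop}

\begin{proof}
We first show that, under (R1), $\gamma_0$ is not a $p$th power in $\qab$ for any prime $p\mid N$. For odd $p$ this follows from Equations \ref{eqn:ab} and \ref{eqn:norm}.

Suppose that $p=2$, so that $D$ is odd and squarefree. If $\sqrt{\gamma_0}\in\qab$, then $\gamma_0\gamma_0'$ is a square in $K$. By (R1) it must be $D$ times a rational square. The same then holds for
\[
(b-c+e)(b-c-e)=(b+c)^2-D.
\]
Hence $D$ divides $b+c$, which is impossible because $b+c<D$.

The labels on $\Wb$ satisfy $\xi^N=\pm\gamma_0^{k}$, where $k\in\{e,2e\}$ is prime to $N$. So $G$ acts on them through all of $\mu_N$. It follows that $V_{\pi,d}$ is irreducible, and that its kernel cuts out the extension $\qab(\gamma_0^{1/d})$ of degree $d$.

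Now suppose that two regular levels give isomorphic representations. They have the same $d$. Call their two values of $\gamma_0$ respectively $\gamma_1$ and $\gamma_2$. The pairs $(u,v)\in\zz^2$ for which $\gamma_1^u\gamma_2^v$ is a $d$th power in $\qab$ form a lattice of index $d$. By Minkowski's theorem it contains a nonzero pair with $|u|,|v|\le\sqrt d$. By Equation \ref{eqn:ab},
\[
(\gamma_1^u\gamma_2^v)^2=\delta^d\quad\text{for some }\delta\in K^*.
\]

Let $h$ be the absolute logarithmic height. We have
\[
h(\gamma_0)\le h(\lambda/b)+\log2\le\tfrac12\log(b+c+|e|)+\log2\le\log D.
\]
So (R2) gives $h(\delta)\le4\log D/\sqrt d\le1/5$. An element of $K^*$ other than $\pm1$ has height at least $\frac12\log\frac{1+\sqrt5}2>1/5$. Hence $\delta=\pm1$, and $\gamma_1$ and $\gamma_2$ are multiplicatively dependent.

By (R1), both are primitive elements of the free abelian group $K^*/\{\pm1\}$. Therefore $\gamma_2=\pm\gamma_1^{\pm1}$. This means that the two values of $\lambda/b$ agree up to sign and inversion. Both lie in $(0,1)$, so they are equal. Since $bx^2-ex-c$ is the primitive minimal polynomial of $\lambda/b$, the two packets coincide.
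\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $U\subset V$ be the span of the divisors of modular units. It is stable under $G$. We will show that $U$ has zero intersection with the sum of the regular $V_{\pi,d}$, which gives $\dim U\le I(D)$. By Proposition \ref{prop:kummer}, it is enough to show that $U$ contains no regular $V_{\pi,d}$.

Suppose that it contains one. For each prime $p\mid d$, choose $\tau_p\in\mu_N$ of order $p$ modulo $\mu_{N/d}$. If $p$ does not divide $N/d$, choose $\tau_p$ in $\mu_p$. Fix a cusp $[\xi]$ of $\pi$ on $\Wb$ and set
\[
\Delta=\prod_{p\mid d}(1-\tau_p)\sum_{\zeta\in\mu_{N/d}}[\zeta\xi].
\]
This is a nonzero element of $V_{\pi,d}$, so its class is torsion.

Each of the two primes in (R3) divides neither $b_0c_0$ nor $N/d$. So Proposition \ref{prop:ppower} applies to $\Delta$ for both primes, and $\Delta$ is principal.

The degree of the positive part of $\Delta$ is at most $2^{\omega(d)}N/d$, where $\omega(d)$ is the number of prime factors of $d$. By (R2) this is $O(D^{1/5+\epsilon})$. For large $D$ this contradicts Proposition \ref{prop:gon}.
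\end{proof}

\paragraph{Counting levels.}
It remains to show that regular levels account for most of the cusps. In the next two propositions, $D$ runs over the fundamental discriminants with $H/2<D\le H$.

\begin{prop}\label{prop:irregular}
We have $\sum_DI(D)\ll H^{3/2}\log H\log\log H$.
\end{prop}

\begin{proof}
Write $b=db_1$ and $c=dc_1$, so that $d^2b_1c_1\le H$ and $|e|\le\sqrt H$. For a given $d$ there are $O(H^{3/2}\log H/d^2)$ levels.

The levels with $d<400(\log H)^2$ therefore contribute $O(H^{3/2}\log H\log\log H)$. Those with $\gcd(b_1,c_1)>D^{1/5}$ contribute $O(H^{13/10}(\log H)^2)$. This deals with (R2).

If (R3) fails, then $d=2^jq\,d_1$, where $q$ is $1$ or a prime power and the radical $s$ of $d_1$ divides $b_1c_1$. For a given factorization there are $O(2^{\omega(s)}H^{3/2}\log H/(sd^2))$ such levels. Now $\sum_{q\le H}1/q\ll\log\log H$, and
\[
\sum_{d_1}\frac{2^{\omega(s)}}{s\,d_1}=\prod_p\Bigl(1+\frac2{p(p-1)}\Bigr)<\infty.
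\]
So these levels also contribute $O(H^{3/2}\log H\log\log H)$.

A packet that fails (R1) contributes $\gcd(b,c)$ in all. The packets with $e=0$ or $b=c$ contribute $O(H^{3/2})$. For the others we can write $|b-c+e|=wu^k$ and $|b-c-e|=wv^k$, with positive integers $u\ne v$ and $2\le k\ll\log H$. Then
\[
2|e|=w\,|u^k\pm v^k|.
\]
For a given $e$ this has $O(H^\epsilon)$ solutions, by the usual bounds for divisors and for representations as a sum of two squares. So there are $O(H^{1/2+\epsilon})$ possible pairs $(e,b-c)$. For each of them, summing $\gcd(b,c)$ over $\min(b,c)\le\sqrt H$ gives $O(H^{1/2+\epsilon})$. The total is $O(H^{1+2\epsilon})$.
\end{proof}

\begin{prop}\label{prop:cusps}
Fix $\epsilon>0$. For all but $o(H)$ values of $D$, each component of $W_D$ has at least $\sqrt D(\log D)^{2-\epsilon}$ cusps.
\end{prop}

\begin{proof}
Set $Y=H^{1/10}$. Let $c\le Y$ be a product of distinct odd primes that split in $K$, and let $d\mid c$. The congruence $e^2\equiv D\bmod4cd$ has $\gg2^{\omega(c)}\sqrt D/(cd)$ solutions with $|e|<\sqrt D/2$. Each of them gives a level. Since the components have equally many cusps,
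\[
\kappa(W)\gg\sqrt D\sum_c\frac{2^{\omega(c)}}c\sum_{d\mid c}\frac{\varphi(d)}d
\gg\sqrt D\prod_{\substack{2<p\le Y\\ p\text{ split}}}\Bigl(1+\frac4p\Bigr).
\]
The second inequality is the standard lower bound for sums of multiplicative functions. To prove it, restrict to primes below a small fixed power of $Y$ and apply Markov's inequality to $\log c$.

By Mertens' theorem, the product is $\gg(\log H)^2\exp(2S_1(D)-2S_2(D))$, where
\[
S_1(D)=\sum_{2<p\le Y}\frac1p\Bigl(\frac Dp\Bigr)\quad\text{and}\quad S_2(D)=\sum_{p\mid D}\frac1p.
\]
Sum over all positive integers $D\le H$. Orthogonality of characters gives $\sum S_1(D)^2\ll H+Y^2\ll H$, and clearly $\sum S_2(D)\ll H$. So $|S_1(D)|+S_2(D)\le(\log\log H)^{1/2}$ with $o(H)$ exceptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:irregular}, we have $I(D)+1\le\sqrt D(\log D)^{1+\epsilon/2}$ outside a set of density zero. Combine this with Theorem \ref{thm:bound}, Equation \ref{eqn:ranks}, and Proposition \ref{prop:cusps} applied with $\epsilon/2$.
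\end{proof}

\section{Modular units}\label{sec:units}

In this section $D$ is any nonsquare discriminant. We construct two units on $W$ from Green's functions, and then compute their divisors.

\paragraph{Energies of eigenforms.}
Write a point of $W$ as the curve $X$ defined by $y^2=f(x)$, with $f$ monic of degree five and with eigenform $\omega_1=dx/y$. Let $\omega_2$ be the other eigenform, and let $\mu_j$ be the probability measure proportional to $|\omega_j|^2$. The function $z=x^2/y$ is a local coordinate at the point $P$ at infinity.

Put $dd^c=(i/\pi)\partial\bar\partial$, and define $G_j$ by
\[
dd^cG_j=\delta_P-\mu_j\quad\text{and}\quad G_j=\log|z|+o(1)\text{ at }P.
\]
By Green's formula, $E_{jk}=\int_XG_j\,d\mu_k$ is symmetric in $j$ and $k$.

Replacing $(x,y)$ by $(u^2x+s,u^5y)$ subtracts $\log|u|$ from $E_{jk}$ and multiplies $\Disc f$ by $u^{40}$. So
\[
\Phi_+=20(E_{11}+E_{22})+\log|\Disc f|\quad\text{and}\quad\Phi_-=\sqrt D\,(E_{22}-E_{11})
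\]
are functions on $W$.

\paragraph{The Deligne pairing.}
For line bundles $L,M$ on a flat projective family of curves, Deligne \cite{De} defines a line bundle $\langle L,M\rangle$ on the base. It is symmetric, bimultiplicative and compatible with base change. Smooth metrics on $L$ and $M$ give it a metric, defined on sections with disjoint divisors by
\begin{equation}\label{eqn:deligne}
\log\|\langle s,t\rangle\|=\int\log\|s\|\,c_1(M)+\sum_x\operatorname{ord}_x(s)\log\|t(x)\|.
\end{equation}
Where the family is smooth, the curvature of this metric is the fiber integral of $c_1(L)\wedge c_1(M)$. The metric is continuous everywhere \cite{Mo}.

\begin{prop}\label{prop:limit}
There are positive integers $k_\pm$ and holomorphic functions $u_\pm:W\to\cc^*$ with $\log|u_\pm|=k_\pm\Phi_\pm$.
\end{prop}

\begin{proof}
Let $Y=\hh^2/\Gamma'$ be the Hilbert modular surface of $\ord_D$ with a torsion-free congruence level divisible by four. Let $\mathcal A\to Y$ be the universal abelian surface. In the usual coordinates on $\hh^2\times\cc^2$, write $z_j=x_j+\tau_jy_j$ and $\beta_j=dx_j\wedge dy_j$. The forms $\beta_j$ descend to $\mathcal A$, and $\beta_j\wedge\beta_j=0$.

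For $T\in\ord_D$, let $L_T$ be the pullback of the Poincar\'e bundle by $(1,T)$. It is symmetric and trivialized along the zero section. Its canonical metric is compatible with this trivialization and has curvature $2(T\beta_1+T'\beta_2)$.

A finite cover $W'$ of $W$ maps to $Y$. Choose a symmetric relative theta divisor $\Theta\subset\mathcal A$ of odd characteristic whose fiber over a point of $W'$ is $X$, with $P$ at the origin. Using the Deligne pairing for $\Theta\to Y$, define
\[
\mathcal N_+=\langle L_1,L_1\rangle^{D}\otimes\langle L_{\sqrt D},L_{\sqrt D}\rangle
\quad\text{and}\quad
\mathcal N_-=\langle L_1,L_{\sqrt D}\rangle.
\]
Both metrics are flat where $\Theta$ is smooth over $Y$, because
\[
(\beta_1+\beta_2)^2+(\beta_1-\beta_2)^2=0\quad\text{and}\quad(\beta_1+\beta_2)\wedge(\beta_1-\beta_2)=0.
\]
They are continuous, so they are flat on all of $Y$. The group $\Gamma'$ has finite abelianization \cite{Mar}. Hence some power of each $\mathcal N_\pm$ has a holomorphic section of constant norm one.

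We now identify these bundles over $W'$. Let $\psi$ be the cotangent line at $P$, and let $\mathcal H=\ord(P)\otimes\psi$, which is trivialized along $P$. The restriction of $L_T$ to $X$ has degree $2(T+T')$ and is invariant under the hyperelliptic involution. An invariant line bundle of degree zero has order at most two. So there are isomorphisms
\[
L_1^2\cong\mathcal H^8\quad\text{and}\quad L_{\sqrt D}^2\cong\ord
\]
on $\Theta|_{W'}$ that respect the trivializations along $P$. Comparing curvatures on the fibers and values at $P$, we see that the metrics are given by
\[
\log\|(1\otimes dz)^8\|=4(G_1+G_2)\quad\text{and}\quad\log\|1\|=4\sqrt D\,(G_1-G_2).
\]

We have $\langle\mathcal H,\mathcal H\rangle\cong\psi$. Therefore $\mathcal N_+^4\cong\psi^{64D}$ and $\mathcal N_-^4\cong\ord$. By Equation \ref{eqn:deligne}, their metrics are given respectively by
\begin{align*}
\log\|dz^{64D}\|&=16D(E_{11}+2E_{12}+E_{22})+16D(E_{11}-2E_{12}+E_{22})=32D(E_{11}+E_{22}),\\
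\log\|1\|&=16\sqrt D\,(E_{11}-E_{22}).
\end{align*}

Let $s_\pm$ be sections of $\mathcal N_\pm^{4k}$ of norm one. Then $s_-$ is a function with $\log|s_-|=16k\Phi_-$. The expression $\Disc f\cdot dz^{40}$ is a nowhere vanishing section of $\psi^{40}$. So $(\Disc f\cdot dz^{40})^{8Dk}/s_+^5$ is a function, and the logarithm of its absolute value is $8Dk\Phi_+$. Taking norms from $W'$ to $W$ completes the proof.
\end{proof}

\paragraph{Behavior at the cusps.}
Fix a cusp $(a,b,c,e)$ with local parameter $t$. Set $\ell=\log(1/|t|)$ and
\[
\alpha_1=\frac12\Bigl(1+\frac e{\sqrt D}\Bigr),\qquad\alpha_2=\frac12\Bigl(1-\frac e{\sqrt D}\Bigr).
\]
The leading terms below are energies on the dual graph of the stable limit, in the spirit of \cite{Zh}.

\begin{prop}\label{prop:asymp}
Choose $f$ so that it extends to an equation of the stable limit. Then, as $t\to0$,
\[
E_{11}=\frac{b_0\alpha_1^2+c_0\alpha_2^2}{12}\,\ell+O(\sqrt\ell)
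\quad\text{and}\quad
E_{22}=\frac{b_0\alpha_2^2+c_0\alpha_1^2}{12}\,\ell+O(\sqrt\ell).
\]
\end{prop}

\begin{proof}
The surface $X$ is the union of two annuli $A_1,A_2$ and a connected piece $\Sigma\ni P$ that converges smoothly as $t\to0$. The annulus $A_i$ has a coordinate $w=e^{-s+i\theta}$ with $0\le s\le\ell_i$, where $\ell_1=b_0\ell+O(1)$ and $\ell_2=c_0\ell+O(1)$. Put $\rho=\min(s,\ell_i-s)$.

Scale $\omega_1$ so that its residues on the annuli are $(r_1,r_2)=(\lambda,b)$. Then it converges to a stable form, and on $A_i$ it equals $(r_i+O(e^{-\rho}))\,dw/w$. Now $r_1^2b_0/(r_2^2c_0)=\lambda^2/(bc)=\alpha_1/\alpha_2$. It follows that $\mu_1$ has density $O(1/\ell)$ on $\Sigma$, and that on $A_i$
\[
\mu_1=\bigl(\tilde\alpha_i+O(e^{-\rho})\bigr)\frac{ds\,d\theta}{2\pi\ell_i}
\]
for constants $\tilde\alpha_i=\alpha_i+O(1/\ell)$.

Let $G^0$ equal $\tilde\alpha_i\,s(\ell_i-s)/(2\ell_i)$ on $A_i$, and a cutoff of $\log|z|$ near $P$ on $\Sigma$. Then
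\[
\int G^0\,d\mu_1=\frac{\alpha_1^2\ell_1+\alpha_2^2\ell_2}{12}+O(1).
\]

It remains to estimate $g=G_1-G^0$, which vanishes at $P$. The measure $dd^cg$ has total mass zero. It has bounded density on $\Sigma$ and along $\partial\Sigma$, and density $O(e^{-\rho})$ on the annuli.

Let $\mathcal E$ be the Dirichlet integral of $g$, and let $\bar g$ be the mean of $g$ on $\Sigma$. Apply the Poincar\'e and trace inequalities on $\Sigma$, and the Cauchy--Schwarz inequality along the annuli. They show that the mean of $|g-\bar g|$ is $O(\sqrt{\mathcal E})$ on $\Sigma$, and $O(\sqrt{(1+\rho)\mathcal E})$ on a circle at depth $\rho$. Hence
\[
\mathcal E=-2\pi\int(g-\bar g)\,dd^cg\ll\sqrt{\mathcal E},
\]
so $\mathcal E=O(1)$. The Laplacian of $g$ is bounded near $P$, so the mean value formula at $P$ gives $\bar g=O(1)$. We conclude that $\int g\,d\mu_1=O(\sqrt\ell)$.

For $\omega_2$ the residues are $(\lambda',b)$, which interchanges $\alpha_1$ and $\alpha_2$.
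\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
The two nodes give $\log|\Disc f|=-(b_0+c_0)\ell+O(1)$. We also have
\[
\alpha_1^2+\alpha_2^2=\frac12\Bigl(1+\frac{e^2}D\Bigr)\quad\text{and}\quad\alpha_1^2-\alpha_2^2=\frac e{\sqrt D}.
\]
So Proposition \ref{prop:asymp} gives
\[
\Phi_+=\frac{(b_0+c_0)(D-5e^2)}{6D}\log|t|+O(\sqrt\ell)
\quad\text{and}\quad
\Phi_-=\frac{(b_0-c_0)e}{12}\log|t|+O(\sqrt\ell).
\]
The functions $u_\pm$ of Proposition \ref{prop:limit} are therefore meromorphic on $\Wb$. Their divisors are $k_+Z_+/(6D)$ and $k_-Z_-/12$. This proves the first assertion.

Now let $D>45$, and consider the prototypes $(0,b,1,e)$ with $0<|e|\le3$. At each of them the coefficient of $Z_+$ is positive, and the coefficient of $Z_-$ has the sign of $e$. Every component contains such cusps with both signs of $e$. Indeed, when $D\equiv1\bmod8$, Equation \ref{eqn:spin} places $e=1,-3$ on one component and $e=-1,3$ on the other. Hence $Z_+$ and $Z_-$ are linearly independent.
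\end{proof}

\end{document}
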